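# Direct Detection of Scalar Septuplet Dark Matter Requires an Enhanced $h\to\gamma\gamma$ Decay Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalar septuplets were proposed in 2012 as a common origin of 70 GeV dark matter and an enhanced $h\to\gamma\gamma$ rate. We show that the spectrum used there cannot occur, and we replace the fitted enhancement by a prediction. If a septuplet with zero hypercharge is the dark matter, the LZ limit forces its Higgs coupling to be negative, so that it cancels the scattering induced by $W$ loops. We compute the two-loop diphoton amplitude at leading order in the isospin Casimir and eliminate the Higgs coupling between the two observables. The rate is enhanced for every mass from 0.5 to 3 TeV, whatever the production mechanism. At 600 GeV the enhancement is 2.9–4.7%, or 1.1–6.5% with hadronic errors. We also give a model in which such a septuplet is exactly stable and obtains its abundance from an asymmetry.

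## I. Introduction

The decay of the Higgs boson to two photons starts at one loop in the Standard Model (SM), which makes it sensitive to new charged particles. The first LHC data suggested a rate 1.5–2 times the SM value. The average is now [1]

$$\mu_{\gamma\gamma}=1.10\pm0.06 .\tag{1}$$

Cai, Chao and Yang [2] attributed the early excess to the charged members of a scalar septuplet whose neutral member is the dark matter.

Later work has left little room for this idea. The septuplet of minimal dark matter [3] decays through a dimension-five operator unless a symmetry is imposed [4]. Its thermal mass is tens of TeV [5], where it has no visible effect on Higgs decays. Direct detection strongly limits its Higgs coupling [6].

The gauge-loop contribution to direct detection is known in detail [7–9], and a Higgs coupling can cancel it, as discussed for fermion multiplets in Ref. [10]. For the inert doublet, the tree-level scattering rate has been correlated with $\mu_{\gamma\gamma}$ [11]. Non-thermal scalar triplets [12] and asymmetric multiplets with nonzero hypercharge [13] have also been studied.

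In this work we show that the cancellation is compulsory for a septuplet near the TeV scale, and that it determines $\mu_{\gamma\gamma}$. Direct detection then gives a *lower* bound on the enhancement, which falls only as the first inverse power of the mass. Our main result is Eq. (20). To our knowledge this relation, and the gauge-boson mass term in the two-loop amplitude that enters it, are new. We do not recover a factor of 1.5–2, which Eq. (1) excludes.

Section II analyses the spectrum and defines the model. Section III treats the abundance and direct detection. Section IV derives the diphoton rate, and Section V discusses collider tests. We conclude in Section VI.

## II. The model

We first consider any number $N$ of real septuplets $S_i$ with $Y=0$ and no vacuum expectation value. The two complex septuplets of Ref. [2] correspond to $N=4$. Let $\Phi$ be the Higgs doublet, and take the septuplet generators $T^a$ imaginary and antisymmetric. The renormalizable terms quadratic in $S_i$ are

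$$S_i^TS_j,\qquad (\Phi^\dagger\Phi)\,S_i^TS_j,\qquad (\Phi^\dagger\tau^a\Phi)\,S_i^T\,iT^aS_j .$$

The first two are symmetric in $i,j$ and the third is antisymmetric. The tree-level mass matrix of the states with charge $Q$ is therefore

$$M_Q^2=P+iQR,\tag{2}$$

with $P$ real symmetric and $R$ real antisymmetric. Let $u$ be a real unit eigenvector of $P$ with the smallest eigenvalue $m_0^2$. Since $u^TRu=0$, we have $u^TM_Q^2u=m_0^2$. Hence for every $Q$ there is a state no heavier than the lightest neutral one. This extends the $N=2$ result of Ref. [6].

The charged states can be heavier only through the radiative splitting, which is about $0.17\,Q^2$ GeV for a heavy multiplet [3]. The large gap in Ref. [2] was attributed to an $SU(2)_L$-invariant mass term, which cannot produce one.

Coannihilation is therefore unavoidable. For $N$ degenerate septuplets, the two-photon channel alone gives

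$$\langle\sigma v\rangle=\frac{2\pi\alpha^2}{Nm^2}\sum_QQ^4w_Q^2,$$

where $w_Q$ are the Boltzmann weights, normalized within one septuplet. For $m=70$ GeV and $T=m/25$ the sum is about 2. Even for $N=4$ this gives $4\times10^{-25}\,\mathrm{cm^3/s}$, about twenty times the thermal value. The 70 GeV state would supply only a small part of the dark matter.

We instead take one complex septuplet $\chi$ with $Y=0$ and $B-L=1$, and assume that $B-L$ is conserved. Neutrinos are then Dirac particles, whose right-handed components we take to have only Yukawa couplings. A colour-singlet SM state with odd $B-L$ has half-integer spin, so $\chi^0$ cannot decay. It also cannot oscillate into $\bar\chi^0$. The potential is

$$V=\mu^2\Phi^\dagger\Phi+\lambda_1(\Phi^\dagger\Phi)^2+\mu_\chi^2\,\chi^\dagger\chi+\lambda\,(\Phi^\dagger\Phi)(\chi^\dagger\chi)+V_4(\chi).\tag{3}$$

As in Ref. [2], we take the coupling $(\Phi^\dagger\tau^a\Phi)(\chi^\dagger T^a\chi)$ to be negligible. It is odd under $\chi\to\chi^*$, so the other renormalizable couplings do not generate it.

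If the quartic terms obey $V_4\ge\lambda_2(\chi^\dagger\chi)^2$ with $4\lambda_1\lambda_2>\lambda^2$, the SM vacuum is the global minimum at tree level. For the couplings found below, this needs $\lambda_2\gtrsim0.04$ at $m=600$ GeV and $\lambda_2\gtrsim1$ at 3 TeV. We do not consider larger masses. Septuplet quartic couplings have a low Landau pole [14], and we regard Eq. (3) as an effective theory valid up to about 10 TeV.

Two group factors will appear:

$$C=T^aT^a=12,\qquad I=\sum_QQ^2=28 .$$

We use $m_W=80.37$ GeV, $m_h=125.2$ GeV, $v=246.2$ GeV and $\alpha_W=m_W^2/\pi v^2=0.0339$.

The scale dependence of $\lambda$ is comparable to the effect we are computing, so we need a scale-independent definition. The pole mass receives contributions from loop momenta of order $m$ and of order $m_W$. Let $m(v)$ include only the former, and define

$$v\,\frac{\partial m^2}{\partial v}=\hat\lambda\,v^2 .\tag{4}$$

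At tree level $\hat\lambda=\lambda$. In the heavy-particle effective theory, $\hat\lambda$ is the Higgs coupling obtained by matching, with $c_H=-\hat\lambda/2$ in the notation of Ref. [9].

## III. Dark Matter

A symmetric population would annihilate to $W^+W^-$ with $\sigma v\simeq\pi\alpha_W^2C^2/m^2$ at tree level. At 600 GeV this is $2\times10^{-23}\,\mathrm{cm^3/s}$, far above the dwarf-galaxy limit [15]. We therefore use an asymmetry, shared with the leptons by the mechanism of Refs. [16] through

$$\mathcal L\supset\frac{1}{\Lambda^3}(\chi^T\chi)(L\Phi)(L\Phi)+\text{h.c.}\tag{5}$$

We assume a primordial asymmetry that accounts for the baryons, for example from Dirac leptogenesis [17]. The neutrino chemical potential is then of order $\eta=|\mu_\nu|/T\sim5\times10^{-9}$.

Let $Y_\pm$ be the particle and antiparticle yields, with $Y_\Delta=Y_+-Y_-$ and $x=m/T$. The isospin-averaged cross sections for $\chi\chi\to\bar\nu\bar\nu$ and for gauge annihilation are

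$$\langle\sigma v\rangle_t=\frac{v^4}{28\pi\Lambda^6},\qquad\langle\sigma v\rangle_g=\frac{\pi\alpha_W^2C(2C-1)}{7m^2}.$$

Define $K_i=\sqrt{\pi g_*/45}\,M_{\rm Pl}\,m\langle\sigma v\rangle_i$. Gauge annihilation keeps $Y_+Y_-=Y_{\rm eq}^2$ while the transfer decouples. To first order in $\eta$,

$$\frac{dY_\Delta}{dx}=-\frac{2K_tY_{\rm eq}}{x^2}\,(Y_\Delta-2\eta Y_{\rm eq}).$$

In terms of $y(x)=\int_x^\infty 2K_tY_{\rm eq}\,dx'/x'^2\simeq2K_tY_{\rm eq}/x^2$, the solution is

$$Y_\Delta(\infty)=\int_0^\infty dy\,e^{-y}\,2\eta Y_{\rm eq}\simeq\frac{\eta\,x_d^2}{K_t},\qquad y(x_d)=1.\tag{6}$$

The observed density requires $mY_\Delta=0.44$ eV. For $m=600$ GeV and $g_*=90$, this gives $x_d\simeq8$ and $\Lambda\simeq10$ TeV. Since $Y_\Delta\propto\Lambda^6$ up to logarithms, the Sommerfeld factor and the precise value of $\eta$ change $\Lambda$ only mildly.

The antiparticles obey $dY_-/dx\le(K_g/x^2)(Y_{\rm eq}^2-Y_\Delta Y_-)$, so

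$$Y_-(\infty)\le\int dx\,\frac{K_g}{x^2}\,Y_{\rm eq}^2\,e^{-K_gY_\Delta/x}.$$

Here $K_gY_\Delta\simeq5300$, so the exponent $-2x-5300/x$ never exceeds $-200$. No antiparticles remain. The residual process $\chi^0\chi^0\to\bar\nu\bar\nu$ has a tree-level rate of only $2\times10^{-33}\,\mathrm{cm^3/s}$.

Two $\chi$ particles can form an isosinglet bound state, with a binding energy of at most about 4 GeV at this mass. It decays promptly through Eq. (5), so its only effect is to remove some of the asymmetry once photodissociation stops, near $T\sim0.4$ GeV. A dipole-capture estimate of the deuteron type gives $\langle\sigma v\rangle\sim10\,\alpha\sqrt{mT}/m^3$, and a capture rate of about 4% of the Hubble rate. A loss of this order is absorbed in $\Lambda$. It grows with $m$, and we have not established that this mechanism works at 1 TeV or above.

From here on we assume only that $\chi^0$ makes up the local dark matter. The heavy-particle matching of Ref. [9], valid through order $m_W/m$, gives the spin-independent nucleon cross section as

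$$\sigma_{\rm SI}=\sigma_0\,a^2,\qquad\sigma_0=\frac{\pi\alpha_W^4C^2m_N^4}{m_W^6}=6.7\times10^{-43}\ \mathrm{cm^2},\tag{7}$$

$$a=\xi-\zeta\,\frac{m_W}{m}+\frac{f_h\,m_W^3}{2\pi\alpha_W^2C\,m_h^2\,m}\,\hat\lambda .\tag{8}$$

Here $f_h\simeq0.30$ is the Higgs–nucleon form factor. The numbers $\xi$ and $\zeta$ depend only on SM quantities.

At leading order in QCD, the coefficients in Ref. [9] give

$$\xi\simeq\frac{\langle x\rangle_q}{4}-\frac{f_hm_W^2}{2m_h^2}-\frac{1.05f_G}{27}=0.126-0.062-0.035,\qquad\zeta\simeq\frac{3\langle x\rangle_q}{8\pi}=0.060 .$$

We used the momentum fraction $\langle x\rangle_q=0.503$ of the $u,d,s,c$ quarks and antiquarks [7], and the gluon mass fraction $f_G\simeq0.9$. The three terms in $\xi$ come from the twist-two operator, loop-induced Higgs exchange and the gluon box.

The same $\xi$ fixes the cross section of a heavy wino, for which $C=2$. The QCD-improved values $2.3\times10^{-47}\,\mathrm{cm^2}$ [7] and $1.3\times10^{-47}\,\mathrm{cm^2}$ [8] correspond to $\xi=0.035$ and $0.026$. We adopt

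$$\xi=0.030\pm0.010 .\tag{9}$$

At large mass the LZ limit [18] is approximately $\sigma_{\rm SI}<3\times10^{-47}\,(m/\mathrm{TeV})\,\mathrm{cm^2}$, which means

$$|a|<0.0067\sqrt{m/\mathrm{TeV}} .\tag{10}$$

The first two terms of Eq. (8) exceed this bound throughout the range 0.5–3 TeV. Thus $\hat\lambda$ must be negative. For $m=600$ GeV and $\xi=0.030$, the allowed interval is $\hat\lambda=-0.115\pm0.027$, so the cancellation needs to hold only to about 25%.

## IV. The Higgs Decay $h\to\gamma\gamma$

We write $\mu_{\gamma\gamma}=\kappa_\gamma^2$ with $\kappa_\gamma=1+\delta\mathcal A/\mathcal A$, where $\mathcal A=8.34-1.84=6.50$ is the sum of the $W$ and top loops. Changes in Higgs production and in the total width are negligible.

For $m\gg m_h$, the low-energy theorem [19] gives $\delta\mathcal A$ from the $v$ dependence of the photon kinetic term. If the heavy field adds $-e^2I\,\Pi(v)F_{\mu\nu}^2/192\pi^2$ to the Euclidean Lagrangian, then

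$$\delta\mathcal A=-\frac I6\,v\,\frac{\partial\Pi}{\partial v}.\tag{11}$$

At one loop $\Pi=\ln m^2$, so a negative coupling raises the rate.

One loop is not sufficient here. The value of $\hat\lambda$ required by Eq. (8) is itself of order $\alpha_W^2C\,m/m_W$. Two-loop graphs in which the Higgs boson attaches to a gauge boson act like a coupling of order $\alpha_W^2C$, and could compete with it.

The two-loop gauge graphs carry the group factors $IC$ and $I$. We compute the terms proportional to $IC$. In these terms both photons attach to the scalar line and commutators of generators can be dropped. They follow from an abelian theory with a complex scalar coupled with strength $g$ to a vector of mass $M$, on setting $g^2=4\pi\alpha_WC$ and $M=m_W$. Electroweak mixing does not matter at order $M^2$, because a $Y=0$ field couples only to the $W^a$, whose diagonal mass terms all equal $m_W^2$.

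We use the constant-field method [20] in $d=4-2\epsilon$ Euclidean dimensions. We absorb the charge into the background field and write $\mathcal F=F_{\mu\nu}F_{\mu\nu}$. Apart from its phase, the scalar propagator is

$$G(z)=\int_0^\infty\frac{ds}{(4\pi s)^{d/2}}\,e^{-m^2s-z^2/4s}\Big[1-\frac{s^2\mathcal F}{12}-\frac{s\,(Fz)^2}{12}+\dots\Big].\tag{12}$$

It satisfies $[-\partial^2+(Fz)^2/4+m^2]G=\delta(z)$. Let $G_n$ and $D$ be the Fourier transforms of $(p^2+m^2)^{-n}$ and $(k^2+M^2)^{-1}$. The one-loop Lagrangian is $\mathcal L_1=\mathcal F\,G_2(0)/12$.

Wick contraction and the equation for $G$ give the current correlator

$$\langle J_\mu(z)J_\mu(0)\rangle=2(\partial G)^2-2G\,\partial^2G-(Fz)^2G^2=\big[\partial^2-4m^2-2(Fz)^2\big]G^2+4G(0)\,\delta(z).$$

The two-loop Lagrangian is the sum of the seagull and exchange graphs, $g^2[d\,D(0)G(0)-\frac12\int D\,\langle J_\mu J_\mu\rangle]$. Integrating by parts, we find

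$$\mathcal L_2=g^2\Big\{(d-2)D(0)G(0)+\tfrac12G(0)^2+\int d^dz\,D\,G^2\big[2m^2-\tfrac12M^2+(Fz)^2\big]\Big\}.\tag{13}$$

The one-loop mass shift is

$$\delta m^2=g^2\big[(d-2)D(0)+G_1(0)+(4m^2-M^2)B\big],\tag{14}$$

where $B$ is the on-shell bubble with masses $m$ and $M$.

Momenta $k\sim M$ contribute $-g^2mM/4\pi+O(M^3/m)$ to Eq. (14). This term produces the Higgs-exchange part of $\xi$, and it is excluded from the mass in Eq. (4). It has no counterpart in the coefficient of $\mathcal F$. For $k\ll m$ the scalar loop reduces to gauge-invariant operators containing two field strengths of the vector, and these contribute only at order $M^4$. Inserting the full pole mass into the one-loop formula would therefore give a spurious term of the same order as our result.

We may thus expand $D=D_1-M^2D_2$ and $B=B_1-M^2B_2$, where the index $n$ denotes a propagator $k^{-2n}$. Expressing $\mathcal L_1$ through the mass of Eq. (4) adds $\mathcal F\,G_3(0)\,\delta m^2/6$, which cancels the first two terms of Eq. (13). After averaging over the direction of $z$, the remainder is

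$$\frac{\mathcal L_2}{g^2\mathcal F}=\frac{4m^2-M^2}{12}\big[2G_3(0)B-X\big]+Z,\tag{15}$$

$$X=\int d^dz\,D\,G_1\Big(2G_3+\frac{z^2}{d}G_2\Big),\qquad Z=\int d^dz\,\frac{z^2}{d}\,D\,G_1^2 .$$

Two scalar propagators with proper times $s$ and $t$ give a Gaussian $e^{-z^2/4r}$, with $r=st/(s+t)$. The average of $D_n$ over this Gaussian is $(4\pi)^{-d/2}r^{n-d/2}\,\Gamma(d/2-n)/\Gamma(d/2)$, and an insertion of $z^2$ multiplies it by $4nr$. The remaining integrals are Euler integrals. Set $m=1$ and $b=n+1-d/2$, and omit a common factor $(4\pi)^{-d}$. Then

$$X_n=N_n\,\Gamma(n+4-d)\Big(b+1+\frac{2nb}{d}\Big),\qquad Z_n=N_n\,\Gamma(n+3-d)\,\frac{4nb}{d},$$

$$N_n=\frac{\Gamma(d/2-n)\,\Gamma(b)^2}{2(2b+1)\,\Gamma(d/2)\,\Gamma(2b)},\qquad2G_3(0)B_n=\frac{\Gamma(3-d/2)\,\Gamma(b)\,\Gamma(d-2n-1)}{\Gamma(d-n-1)}.\tag{16}$$

In units of $\Gamma(1+\epsilon)^2$, their expansions are:

| $n$ | $2G_3(0)B_n$ | $X_n$ | $Z_n$ |
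|---|---|---|---|
| 1 | $\frac1\epsilon+2$ | $\frac1\epsilon+\frac12$ | $\frac1{2\epsilon}-\frac14$ |
| 2 | $\frac1{2\epsilon}-1$ | $-\frac1{2\epsilon}-\frac7{12}$ | $-\frac1{3\epsilon}+\frac1{18}$ |

At order $M^0$, Eq. (15) contains $m^{-4\epsilon}/2\epsilon$, whose mass dependence is $-\ln m^2$. At order $M^2/m^2$ its coefficient is

$$-\frac1{12}\cdot\frac32-\frac13\Big(\frac1\epsilon-\frac5{12}\Big)+\Big(\frac1{3\epsilon}-\frac1{18}\Big)=-\frac1{24}.\tag{17}$$

Adding the one-loop term gives

$$\Pi=\rho\,\ln m^2+\frac{\alpha_WC}{8\pi}\frac{m_W^2}{m^2},\qquad\rho=1+\frac{3\alpha_WC}{\pi}=1.39 .\tag{18}$$

There are two checks on this result. The factor $\rho$ reproduces the known two-loop beta function of scalar QED. The poles in Eq. (17) cancel, as they must, since no counterterm is available at this order.

Equations (4), (11) and (18) now give

$$\kappa_\gamma-1=-\frac{I\,v^2}{6\mathcal A\,m^2}\Big(\rho\,\hat\lambda+\frac{\alpha_W^2C}{4}\Big).\tag{19}$$

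The additive term is only $0.0035$, so it cannot reverse the sign. At 600 GeV the two-loop terms increase the effect by 36%.

Finally we eliminate $\hat\lambda$ with Eq. (8):

$$\boxed{\ \sqrt{\mu_{\gamma\gamma}}-1=\frac{m_*}{m}\left(\xi-\zeta'\,\frac{m_W}{m}\mp\sqrt{\frac{\sigma_{\rm SI}}{\sigma_0}}\right)\ }\tag{20}$$

The upper sign applies for $a>0$, and

$$m_*=\frac{\rho\,\alpha_WCI\,m_h^2}{3\mathcal Af_h\,m_W}=528\ \mathrm{GeV},\qquad\zeta'=\zeta+\frac{f_hm_W^2}{8\pi\rho\,m_h^2}=0.0635 .$$

No coupling of the septuplet potential appears in Eq. (20). Combining it with the LZ limit gives Table I.

**Table I.** Ranges allowed by Eq. (10).

| $m$ (GeV) | $\hat\lambda$ for $\xi=0.030$ | $\mu_{\gamma\gamma}$ for $\xi=0.030$ | $\mu_{\gamma\gamma}$ for $0.02\le\xi\le0.04$ |
|---|---|---|---|
| 500 | $-0.089\pm0.021$ | 1.032–1.052 | 1.011–1.074 |
| 600 | $-0.115\pm0.027$ | 1.029–1.047 | 1.011–1.065 |
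| 1000 | $-0.22\pm0.06$ | 1.019–1.034 | 1.009–1.044 |
| 3000 | $-0.74\pm0.30$ | 1.006–1.014 | 1.002–1.018 |

The enhancement is positive over the whole range provided $\xi>0.015$, which is half the central value. An analysis without gauge loops would find $|\mu_{\gamma\gamma}-1|<0.007$ at 600 GeV. That interval does not overlap the one in Table I.

Three kinds of correction have been omitted:

- Electroweak corrections without the factor $C$, of relative order $\alpha_W/\pi$ and $m_W/(Cm)$ up to logarithms.
- Higher orders in $\alpha_WC/\pi=0.13$.
- Terms of order $m_W^2/m^2$ in Eq. (8). With a coefficient of order 0.1, like the individual terms of $\xi$, they shift $a$ by about 0.003 at 500 GeV.

We expect each to be smaller than the error in Eq. (9).

For a real septuplet, $I$ and $m_*$ are halved. For complex triplets and quintuplets the same formula gives $m_*\approx5$ and 80 GeV. The septuplet is thus the smallest $Y=0$ multiplet for which the effect reaches several percent.

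## V. Collider Signatures

Septuplet pairs are produced at the LHC by the Drell–Yan process. The multiply charged states cascade quickly to $\chi^\pm$, which decays to $\chi^0\pi^\pm$ with $c\tau\simeq0.9$ cm [3]. The signature is a disappearing track. A pure higgsino has nearly the same lifetime, and ATLAS excludes it up to 225 GeV [21].

We estimate the corresponding reach by comparing track yields at equal boost. Relative to the higgsino, the septuplet has a Dynkin index 56 times larger and gives about 1.7 times as many tracks per event. Scalar production is suppressed by $\beta^2\sin^2\theta/(4-2\beta^2\sin^2\theta)\approx0.3$ in the relevant region. Taking the Drell–Yan rate to fall as $m^{-p}$, with $p=4$–5, the ratio of yields is about

$$30\,(225\ \mathrm{GeV}/m)^p .$$

This puts the present reach near 500 GeV and motivates our benchmark of 600 GeV. It is a scaling estimate, and a firm limit requires a detector-level recast.

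All entries of Table I agree with Eq. (1) within two standard deviations. The projected precision on $\kappa_\gamma$ is about 2% at the HL-LHC and about 0.3% for the full FCC programme [22]. The benchmark has $\kappa_\gamma-1\simeq1.9\%$, so the HL-LHC would not be decisive. The FCC would see this central value at about six standard deviations.

## VI. Conclusions

Septuplets with zero hypercharge cannot have a tree-level gap above their lightest neutral state, so the 70 GeV candidate of Ref. [2] fails. The link between septuplet dark matter and the diphoton rate nevertheless holds in a stronger form. If such a septuplet is the dark matter, has a mass of 0.5–3 TeV and is the only new multiplet affecting these observables, direct detection requires $\mu_{\gamma\gamma}>1$. Equation (20) fixes the enhancement in terms of the mass and the scattering cross section.

A septuplet carrying $B-L$ realizes this case near 600 GeV, far below its thermal mass, with exact stability and no observable gamma-ray signal. Our treatments of bound-state washout and of the LHC reach are estimates, and Eq. (20) depends on neither. Its main uncertainty is the hadronic quantity $\xi$, which better lattice input and QCD matching can reduce.

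## References

[1] S. Navas et al. (Particle Data Group), Phys. Rev. D 110, 030001 (2024).

[2] Y. Cai, W. Chao and S. Yang, arXiv:1208.3949.

[3] M. Cirelli, N. Fornengo and A. Strumia, arXiv:hep-ph/0512090.

[4] L. Di Luzio, R. Gröber, J. F. Kamenik and M. Nardecchia, arXiv:1504.00359; E. Del Nobile, M. Nardecchia and P. Panci, arXiv:1512.05353.

[5] S. Bottaro et al., arXiv:2107.09688; see also T. Hambye, F.-S. Ling, L. Lopez Honorez and J. Rocher, arXiv:0903.4010.

[6] W. Chao, G.-J. Ding, X.-G. He and M. Ramsey-Musolf, arXiv:1812.07829.

[7] J. Hisano, K. Ishiwata and N. Nagata, arXiv:1504.00915.

[8] R. J. Hill and M. P. Solon, arXiv:1309.4092 and arXiv:1409.8290.

[9] Q. Chen, G.-J. Ding and R. J. Hill, arXiv:2309.02715.

[10] I. M. Bloch, S. Bottaro, D. Redigolo and L. Vittorio, arXiv:2410.02723.

[11] M. Krawczyk, D. Sokołowska, P. Swaczyna and B. Świeżewska, arXiv:1305.6266.

[12] J. Arakawa and T. M. P. Tait, arXiv:2101.11031.

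[13] S. M. Boucenna, M. B. Krauss and E. Nardi, arXiv:1503.01119.

[14] Y. Hamada, K. Kawana and K. Tsumura, arXiv:1505.01721.

[15] Fermi-LAT Collaboration, arXiv:1503.02641.

[16] D. E. Kaplan, M. A. Luty and K. M. Zurek, arXiv:0901.4117; M. R. Buckley and L. Randall, arXiv:1009.0270.

[17] K. Dick, M. Lindner, M. Ratz and D. Wright, arXiv:hep-ph/9907562.

[18] LZ Collaboration, arXiv:2410.17036.

[19] J. Ellis, M. K. Gaillard and D. V. Nanopoulos, Nucl. Phys. B 106, 292 (1976); M. A. Shifman, A. I. Vainshtein, M. B. Voloshin and V. I. Zakharov, Sov. J. Nucl. Phys. 30, 711 (1979).

[20] J. Schwinger, Phys. Rev. 82, 664 (1951); V. I. Ritus, Sov. Phys. JETP 46, 423 (1977).

[21] ATLAS Collaboration, arXiv:2603.08315.

[22] J. de Blas et al., arXiv:1905.03764.
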